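\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prob}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Ast}{ast}
\DeclareMathOperator{\sign}{sign}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\di}{\partial_\infty}

\begin{document}
\title{Every PL $4$-manifold is stably flag-no-square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How much does the flag-no-square (fns) condition restrict the topology of a $4$-manifold? We show that stably it imposes no restriction: if a closed PL $4$-manifold $M$ has a triangulation with $t$ facets, then $M\#k(S^2\times S^2)$ has a fns triangulation for every $k\ge ct$, where $c$ is an absolute constant. Consequently: (i) simply connected fns $4$-manifolds exist, with any large enough Euler characteristic; (ii) every finitely presented group is the fundamental group of a fns $4$-manifold; (iii) no algorithm decides whether a $4$-manifold has a fns triangulation.
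\end{abstract}

\maketitle

\section{Introduction}
A simplicial complex is \emph{flag-no-square} (fns) if every clique of its graph spans a simplex and every $4$-cycle has a diagonal. These complexes are the nerves of the word-hyperbolic right-angled Coxeter groups. Manifolds are closed, connected and PL unless we indicate otherwise. In dimension $4$ every triangulation is PL, and PL manifolds are equivalent to smooth ones.

Four is the critical dimension for the fns condition. All manifolds of smaller dimension have fns triangulations, by Dranishnikov~\cite{Dr99} and Przytycki and \'Swi\k{a}tkowski~\cite{PS09}. No manifold of larger dimension has one, and neither does $S^4$, by Januszkiewicz and \'Swi\k{a}tkowski~\cite{JS03}. Kalmanovich, Nevo and Sorcar~\cite[Problem~1.1]{KNS} posed what remains:

\begin{prob}\label{prob:main}
Determine the $4$-manifolds that have a fns triangulation.
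\end{prob}

Kopczy\'nski, Pak and Przytycki~\cite{KPP} proved that a fns $4$-manifold has at most $\chi$ vertices. Thus $\chi$ is positive, and each value is attained only finitely many times. The first examples were hyperbolic~\cite{PS09}. They are quotients of the tessellation $T$ of $\HH^4$ by regular simplices whose vertex links are $X_{600}$, the boundary of the $600$-cell. In~\cite{KNS} connected sums and $1$-handles were used to derive non-aspherical examples from these, and to realize all large even values of $\chi$. All these manifolds have signature zero, and their fundamental groups contain hyperbolic lattices.

We solve Problem~\ref{prob:main} up to the usual stabilization of $4$-manifolds.

\begin{theorem}\label{thm:main}
There is a constant $c$ such that, for every $4$-manifold $M$ having a triangulation with $t$ facets and every $k\ge ct$, the PL manifold $M\#k(S^2\times S^2)$ has a fns triangulation.
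\end{theorem}

Here $M$ need not be orientable. The linear dependence on $t$ is best possible: the sum of $g$ copies of $S^1\times S^3$ has a triangulation with $O(g)$ facets, and positivity of $\chi$ forces $k\ge g$. Stabilization changes neither the fundamental group nor the signature, and we obtain:

\begin{coro}\label{cor:geo}
\begin{enumerate}[(i)]
\item Every large enough integer is the Euler characteristic of a simply connected fns $4$-manifold.
\item Every finitely presented group is the fundamental group of a fns $4$-manifold.
\item There is a constant $c'$ such that a simply connected topological $4$-manifold $M$ with $\chi(M)\ge c'(|\sign M|+1)$ has a fns triangulation if and only if its Kirby--Siebenmann invariant vanishes.
\end{enumerate}
\end{coro}

In particular odd Euler characteristics occur, as was asked in~\cite[Problem~4.1]{KNS}. Theorem~\ref{thm:main} also shows that without stabilization Problem~\ref{prob:main} has no effective answer.

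\begin{coro}\label{cor:undec}
No algorithm decides whether a $4$-manifold, given by an arbitrary triangulation, has a fns triangulation.
\end{coro}

The main difficulty is to construct any simply connected example. We deduce Theorem~\ref{thm:main} from the following statement.

\begin{theorem}\label{thm:sc}
Let $S$ be a fns $3$-sphere. There are simply connected spin fns $4$-manifolds $X_1,X_2$ with $\sign X_2=\sign X_1$ and $\chi(X_2)=\chi(X_1)+2$. Each has $S^2\times S^2$ as a connected summand, and has two non-adjacent vertices with link $S$.
\end{theorem}

The building blocks for Theorem~\ref{thm:sc} are manifolds with boundary that can be glued to other complexes without creating squares.

\begin{definition}
An induced subcomplex $B$ of $C$ is \textbf{convex} if, for every vertex outside $B$, its neighbors in $B$ are pairwise adjacent.
\end{definition}

For example, in a fns complex the link $\lk_v$ of a vertex is convex in the antistar $\Ast_v$, the subcomplex obtained by deleting $v$.

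\begin{theorem}\label{thm:cap}
Let $N$ be an orientable fns $3$-manifold and let $0\neq\psi\in H^1(N;\Z)$. There are a compact connected spin fns $4$-manifold $C$, whose boundary is a non-empty disjoint union of copies of $N$, and a class $\xi\in H^1(C;\Z)$, such that:
\begin{enumerate}[(i)]
\item $\partial C$ is convex, and every path of at most $4$ edges with endpoints in $\partial C$ is homotopic, rel endpoints, to a path of at most $8$ edges in $\partial C$;
\item $\xi$ restricts to $\psi$ on each copy of $N$;
\item the kernel of $\xi:\pi_1(C)\to\Z$ is finitely generated.
\end{enumerate}
\end{theorem}

We call $C$ a \emph{cap}. Let us explain how caps are used. One can kill the fundamental group of a fns manifold by surgery, and then subdivide the new $3$-skeleton so that it is fns. The new $4$-simplices remain as holes, and filling them with caps brings in new fundamental group. We break this circle by performing the surgery on a long cyclic cover that is itself assembled from caps. By (iii), the number of holes does not depend on the length of the cover, so the manifold has enough spare boundary to fill its own holes. Doing so hole by hole would create one new loop each time. We arrange instead that all the holes are filled along a single tube, and the net effect is one more surgery, which kills the last generator.

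Several ingredients are borrowed. Lemma~\ref{lem:glue} is a local form of the star connected sum argument of~\cite{KNS}. Lemma~\ref{lem:subdiv} is a relative variant of the subdivisions of~\cite{Dr99,PS09}. The cones of Lemma~\ref{lem:cone} follow the pattern of Gromov and Thurston~\cite{GT} and Charney and Davis~\cite{CD}. We close them up with the reflection tricks of Scott~\cite{Sc} and Davis~\cite{Da} and an immersion theorem of Calegari~\cite{Ca}. Finitely generated kernels for hyperbolic $4$-manifolds were found by Jankiewicz, Norin and Wise~\cite{JNW}; ours come from a theorem of Kielak~\cite{Ki}.

Section~\ref{sec:proofs} contains three combinatorial lemmas and derives Theorem~\ref{thm:main} and the corollaries from Theorem~\ref{thm:sc}. Theorem~\ref{thm:cap} is proved in Section~\ref{sec:cap} and Theorem~\ref{thm:sc} in Section~\ref{sec:sc}. Section~\ref{sec:open} lists open problems.

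\section{Proofs}\label{sec:proofs}
We often use the fact that a triangulation of the boundary of a compact PL manifold extends to the whole manifold~\cite{Ar}. After starring the interior simplices, the boundary is an induced subcomplex.

\begin{lemma}\label{lem:glue}
Let $A$ and $C$ be fns, let $B\subseteq C$ be convex, and let $f:B\to A$ be simplicial. Suppose that two vertices of $B$ at distance at most $4$ in $C$ have equal images only if they are equal, and adjacent images only if they are adjacent. Then $A\cup_fC$ is a fns simplicial complex in which $A$ is induced.
\end{lemma}

The hypothesis holds if $f$ is an isomorphism onto an induced subcomplex. In that case $C$ is induced in the union as well.

\begin{proof}
Call the vertices of $C$ outside $B$ inner. If $a,b\in C$ are at distance at most $3$ and have adjacent images, then they are adjacent. Indeed, this is assumed when $a,b\in B$. If $a$ is inner, it has a neighbor $b'$ with the same image as $b$, and $b'=b$ since their distance is at most $4$.

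Hence a clique containing an inner vertex lifts uniquely to $C$, so the union is simplicial and flag. An induced square $vacb$ must contain an inner vertex, say $v$. Lift $a,b$ to neighbors of $v$. By convexity one of them, say $a$, is inner, so $c$ lifts to a neighbor of $a$. The lifts of $b$ and $c$ are adjacent by the first paragraph. This gives an induced square in $C$, a contradiction.
\end{proof}

Next we realize any fns manifold of dimension $2$ or $3$ as a vertex link. Let $T_4=T$, and let $T_3$ be $X_{600}$ drawn on the round $3$-sphere. Fix $d\in\{3,4\}$ and a vertex $o$ of $T_d$. A \emph{mirror} is the fixed hyperplane of a reflection preserving $T_d$. For $\sigma\in\lk_o$, let $K_\sigma$ be the union of the geodesic rays from $o$ through $\sigma$, and let $K_\emptyset=\{o\}$. If $d=3$, the rays end at the antipode of $o$, which we add to $K_\emptyset$.

For a facet $\tau$ of $\lk_o$, the cone $K_\tau$ is bounded by mirrors and has dihedral angles $2\pi/5$. Every permutation of $\tau$ extends to a symmetry of $T_d$. Each codimension $2$ face of $K_\tau$ lies on five mirrors, spaced at angles $\pi/5$.

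Given a fns $(d-1)$-manifold $N$, let $K(N)$ be obtained by gluing cones $K_\sigma$, one for each $\sigma\in N$, in the pattern of $N$. A \emph{double cone} is $K_\tau\cup K_{\tau'}$ for adjacent facets $\tau,\tau'$. It is identified with a geodesically convex region of $T_d$.

If a mirror meets the interior of a simplex, its reflection preserves that simplex. So an edge crosses at most one mirror, namely its perpendicular bisector. Also, a $d$-simplex is cut by at most one of the mirrors bounding $K_\tau$, since a product of two transpositions never has order $5$. Therefore every simplex of $T_d$ lies in a double cone, and $K(N)$ inherits a triangulation, in which $\lk_o=N$.

Each edge of $K(N)$ either lies in some $K_\tau$, or is \emph{crossing}: it joins a vertex of $K_\tau$ to its mirror image in an adjacent cone $K_{\tau'}$. The endpoints of a crossing edge are interior to $K_\tau$ and $K_{\tau'}$, as otherwise the edge would also cross a mirror bisecting a dihedral angle.

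\begin{lemma}\label{lem:cone}
$K(N)$ is a fns simplicial complex.
\end{lemma}
\begin{proof}
The support of a vertex is the smallest $\sigma$ for which $K_\sigma$ contains it. A non-crossing edge lies in the cone over the union of the supports of its endpoints. As $N$ is flag, it follows that an edge with both endpoints in a double cone lies in that double cone. Since $T_d$ is fns, no double cone contains a counterexample.

Suppose a clique contains a crossing edge. Then it lies in the corresponding double cone, because no three facets of $N$ are pairwise adjacent. In any other clique the supports pairwise span simplices, so it lies in a single $K_\tau$. Hence $K(N)$ is simplicial and flag.

Let $x_1x_2x_3x_4$ be a $4$-cycle. If some crossing edge lies between two non-crossing ones, the cycle lies in a double cone.

Suppose that $x_1x_2$ and $x_1x_4$ are crossing, with $x_1,x_2,x_4$ interior to $K_\tau,K_{\tau'},K_{\tau''}$. Then $e=\tau'\cap\tau''$ has codimension $2$ in $N$. If one edge at $x_3$ were crossing, so would be the other, and $\lk_e(N)$ would be a $4$-cycle. Hence $x_3\in K_{\tau'}\cap K_{\tau''}=K_e$. The reflection exchanging $x_2$ and $x_1$ fixes $x_3$, so $x_1x_3$ is an edge.

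Finally, suppose that no edge is crossing, and let $\sigma_i$ be the supports. Each $\sigma_i\cup\sigma_{i+1}$ is a simplex. As $N$ has no induced square, so is one of $\sigma_1\cup\sigma_3$ and $\sigma_2\cup\sigma_4$, say the first. Then $x_1,x_2,x_3\in K_\tau$ and $x_1,x_3,x_4\in K_{\tau'}$ for some facets $\tau,\tau'$. We may assume that these are neither equal nor adjacent, and that $x_2\notin K_{\tau'}$. So $\tau$ has a codimension $2$ face $e$ with $x_1,x_3\in K_e$ and $x_2\notin K_e$. In $T_d$, let $x_2'$ be the rotation of $x_2$ by $4\pi/5$ about $K_e$. The segment $x_2x_2'$ crosses several mirrors, so it is not an edge. The cycle $x_1x_2x_3x_2'$ of $T_d$ therefore has the diagonal $x_1x_3$.
\end{proof}

Let $L$ be a simplicial complex with vertices colored black and white. A simplex is \emph{black} if all its vertices are. Assume that the black subcomplex is fns. Let $L^*$ consist of the black subcomplex and of the non-black simplices of dimension at most $3$, subdivided in order of dimension as follows.
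\begin{itemize}
\item An edge is bisected.
\item A triangle is filled with an antiprism band along its subdivided boundary, and a cone over the inner cycle of the band.
\item A tetrahedron with subdivided boundary $N$ is filled with the $3$-ball $\Ast_o(K(N))$.
\end{itemize}
The construction commutes with color-preserving isomorphisms.

\begin{lemma}\label{lem:subdiv}
$L^*$ is fns, and an induced subcomplex of $L$ yields an induced subcomplex of $L^*$. In particular, $(\partial\sigma)^*$ is an induced $3$-sphere for every non-black $4$-simplex $\sigma$. Each subdivided tetrahedron contains two vertices whose stars are disjoint from each other and from its boundary.
\end{lemma}
\begin{proof}
After the edges are bisected, every cycle outside the black subcomplex has length at least $5$. The discs and balls attached next are fns with convex boundary: directly for the discs, and by Lemma~\ref{lem:cone} for the balls. Every new edge has an endpoint interior to the smallest simplex of $L$ containing that edge. This gives the statement about induced subcomplexes. It also shows that each disc or ball is attached along an induced subcomplex, so Lemma~\ref{lem:glue} applies.

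For the last statement, take the antipode of $o$ and a vertex at distance $\pi/2$ from $o$. Edges have length $\pi/5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S=(\partial\sigma)^*$ for an all-white $4$-simplex $\sigma$, and let $X_1,X_2$ be given by Theorem~\ref{thm:sc}. Put $b=b_2(X_1)$ and $V_i=X_i\#\overline{X_1}$. Write $V_i=V_i'\#(S^2\times S^2)$, where $V_i'$ is simply connected and spin, with signature zero. By Wall's stabilization theorem~\cite{Wa}, there is $w$ such that each $V_i'\#w(S^2\times S^2)$ is a sum of copies of $S^2\times S^2$. Absorbing the summands $V_i'$ one at a time gives
$$a_1V_1\#a_2V_2\cong\big(a_1b+a_2(b+1)\big)(S^2\times S^2)\qquad\text{whenever }a_1+a_2\ge w.$$

Color the given triangulation of $M$ white. To each of the $t$ spheres $(\partial\sigma)^*$ in $M^*$, attach the antistar in $X_1$ of a vertex with link $S$. The result is fns by Lemma~\ref{lem:glue}. The number $t$ is even, since $5t$ is twice the number of tetrahedra, and $S$ has an orientation reversing automorphism. So we can arrange that the result is $M\#\frac t2V_1$.

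It still has vertices with link $S$. By further star connected sums, $M\#a_1V_1\#a_2V_2$ is fns for all $a_1\ge t/2$ and $a_2\ge0$. This covers every $k\ge b(t/2+w)+b^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:geo}]
For (i), apply Theorem~\ref{thm:main} to $S^4$ and $\mathbb{CP}^2$. For (ii), apply it to any $4$-manifold with the given fundamental group.

In (iii), the Kirby--Siebenmann invariant of a PL manifold vanishes. Conversely, assume that it vanishes and that $c'$ is large, so the intersection form is indefinite. By Freedman's classification~\cite{FQ}, $M$ is homeomorphic to $M_0\#k(S^2\times S^2)$, where $M_0$ is a sum of at most $|\sign M|+2$ copies of $\pm\mathbb{CP}^2$ or $\pm K3$. Such an $M_0$ has a triangulation with $O(|\sign M|+1)$ facets, so Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:undec}]
Let $\Lambda$ be a finitely presented torsion-free group with unsolvable word problem~\cite{CM}. For a prime $p$ and a word $w$ in $\Lambda$, apply the Adian--Rabin construction of~\cite[Lemma~3.6]{Mi} to $\Lambda*\Z/p$. It gives a presentation whose number $r$ of relators is independent of $p$ and $w$. The group is trivial if $w=1$. Otherwise it is an amalgamated product of $\Lambda*\Z/p*F_2$ with $F_2$, so it has elements of order $p$ and of no other prime order.

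Markov's construction~\cite{Ma}, with spin framings, effectively produces a $4$-manifold with this fundamental group and with $\chi=2+2r$, which is $r(S^2\times S^2)$ if the group is trivial. Add a fixed large number of copies of $S^2\times S^2$ to get $M(p,w)$. By Theorem~\ref{thm:main}, it is fns when $w=1$.

All the $M(p,w)$ have the same Euler characteristic, so those that are fns have only finitely many fundamental groups~\cite{KPP}. Hence there is a prime $p$ for which $M(p,w)$ is fns only when $w=1$. An algorithm as in the statement would therefore solve the word problem in $\Lambda$.
\end{proof}

\section{Proof of Theorem~\ref{thm:cap}: caps with finitely generated kernel}\label{sec:cap}

We turn the infinite complex $K=K(N)$ into a finite one with the same local structure, by closing up the cones $K_\sigma$ in order of dimension. The cap is then obtained by deleting the copies of $o$.

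\subsection*{Step 1: Groups and $N$-spaces}
Let $G=[5,3,3,3]$ be the symmetry group of $T$. It is transitive on mirrors, as its diagram is connected and has odd labels.

The group $G$ contains a cocompact right-angled reflection group $W_0$. Indeed, the $600$ tetrahedra of $\lk_o(T)$ span mirrors at a distance $h$ from $o$, the height of a simplex. We have $\cosh^2h=3+\sqrt5$ and $\sinh^2h=2+\sqrt5$. The directions of these mirrors are the vertices of a $120$-cell, and $120$ of them form a $600$-cell~\cite{Cox}. Since $\cosh^2h\cos(\pi/5)=\sinh^2h$, neighbors among those $120$ mirrors are orthogonal. So they bound the regular right-angled $120$-cell.

Let $r$ be ten times the edge length of $T$. By residual finiteness, fix a torsion-free, orientation preserving, normal subgroup $\Gamma$ of finite index in $G$, contained in $W_0$, whose non-trivial elements move every point by more than $10r$.

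If $\sigma$ has $|\sigma|=k\geq1$ vertices, then $K_\sigma$ spans a subspace $\HH^k$. Let $G_\sigma\le G$ consist of the elements that preserve $\HH^k$ and act trivially on its flat normal bundle. It acts cocompactly on $\HH^k$:
\begin{itemize}
\item For $k\le2$, the subspace $\HH^k$ is a subcomplex of $T$, and $G_\sigma$ contains the reflections in the perpendicular bisectors of its edges. For $k=2$, let $\Delta$ be the group these generate.
\item For $k\ge3$, fix a conjugate of $W_0$, having $\HH^3$ as a mirror if $k=3$. Its mirrors cut $\HH^k$ into compact right-angled polytopes. Call the half-spaces of $\HH^k$ that they bound \emph{admissible}. The corresponding reflections lie in $G_\sigma$, and $\Gamma\cap G_\sigma$ preserves admissibility.
\end{itemize}

Let $\bar K$ be $K$ with the ideal points of all its cones added.

\begin{definition}
An \textbf{$N$-space} is a compact Hausdorff space $Y$ with closed subsets $Y_\sigma$, for $\sigma\in N$ including $\emptyset$, and with an atlas of charts to $\bar K$ taking $Y_\sigma$ to $\bar K_\sigma$. On each $\bar K_\tau$, the transition maps are required to be locally given by elements of $G$.
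\end{definition}

Write $\di Y_\sigma$ for the set of ideal points of $Y_\sigma$. We say that $Y$ has \emph{level $k$} if $\di Y_\sigma=\emptyset$ for $|\sigma|\le k$, and:
\begin{enumerate}[(P1)]
\item each ball of radius $r$ is carried by one chart onto a ball of radius $r$ in $K$;
\item for each tetrahedron $\tau$, the holonomy of $Y_\tau$ lies in $\Gamma$;
\item the inclusion $\di Y_\sigma\to Y_\sigma$ is a homotopy equivalence for $|\sigma|>k$;
\item the manifold $Y\setminus Y_\emptyset$ is spin.
\end{enumerate}
The space $\bar K$ has level $0$. We raise the level by the following operation.

Let $Y$ have level $k-1$, and let $|\sigma|=k$. The compact set $\di Y_\sigma$ meets $Y_\beta$ only if $\beta\supseteq\sigma$. In a chart near this set, orthogonal projection to $K_\sigma$ is a trivial bundle. Its fiber $F_\sigma$ is the compactified cone over $\lk_\sigma(N)$, and the transition maps lie in $G_\sigma$. So the sets $\di Y_\sigma$ have disjoint neighborhoods $V_\sigma\times F_\sigma$, in which the fibers over ideal points are shrunk to points. Here $V_\sigma\subset Y_\sigma$ is, apart from its ideal points, a $(G_\sigma,\HH^k)$-manifold, and the projection to it does not increase distances. Conversely, for any $(G_\sigma,\HH^k)$-manifold $V$, the product $V\times F_\sigma$ has charts to $\bar K$. This is because $G_\sigma$ can move any ball of $\HH^k$ deep inside $K_\sigma$.

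Choose an open neighborhood $D_\sigma$ of $\di Y_\sigma$ in $Y_\sigma$, whose $3r$-neighborhood lies in $V_\sigma$, and whose closure deformation retracts to its frontier $\partial D_\sigma$. Put
$$Y^-=Y\setminus\bigcup_{|\sigma|=k}D_\sigma\times F_\sigma .$$
Take finitely many copies of $Y^-$. Close up the copies of $V_\sigma\setminus D_\sigma$ along $\partial D_\sigma$, by gluing them to one another or to a compact manifold, so as to obtain a $(G_\sigma,\HH^k)$-manifold $V'_\sigma$. Do the same to their products with $F_\sigma$. The result is an $N$-space $Y'$ with $\di Y'_\sigma=\emptyset$ for $|\sigma|\le k$.

\begin{lemma}\label{lem:level}
$Y'$ satisfies {\rm(P3)}, and some finite cover of $Y'$ also satisfies {\rm(P1)} and {\rm(P2)}.
\end{lemma}
\begin{proof}
Let $|\beta|>k$. For $\sigma\subset\beta$, the part of $F_\sigma$ lying in $Y_\beta$ is a cone over a simplex, and its ideal part is that simplex. Both are contractible. Hence deleting $D_\sigma\times F_\sigma$ changes the homotopy type of neither $Y_\beta$ nor $\di Y_\beta$. For the same reason, the pieces that we attach, and the sets along which we glue, are homotopy equivalent to their ideal parts. The gluing lemma for homotopy equivalences gives (P3).

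For a tetrahedron $\tau$, the holonomy modulo $\Gamma$ defines a principal $G/\Gamma$-cover of $Y'_\tau$. It is trivial over the copies of $Y^-_\tau$, and we fix trivializations there. Over $(V'_\sigma\times F_\sigma)\cap Y'_\tau$, with $\sigma\subseteq\tau$, the cover and these trivializations are pulled back from $V'_\sigma$. So the cover extends to $Y'$: by pullback over these sets $V'_\sigma\times F_\sigma$, and trivially elsewhere. The fiber product of these covers, over all $\tau$, satisfies (P2).

In this cover, a ball of radius $r$ is either a ball of $Y$, or lies over a ball of radius $r$ in the preimage of some $V'_\sigma$. The latter is a standard ball of $\HH^k$, by the choice of $\Gamma$. This gives (P1).
\end{proof}

\subsection*{Step 2: Closing the lines and the planes}
Choose the same edge of $T$ far out on each ray $K_u$, for $u$ a vertex of $N$. Let $D_u$ be the part of the ray beyond its midpoint, and let $s_u$ be the reflection in its perpendicular bisector. Given a finite group $\Phi$ generated by involutions $r_u$, take copies of $\bar K^-$ indexed by $\Phi$, and glue copy $g$ to copy $gr_u$ along $\partial D_u\times F_u$. The result $Y(\Phi)$ satisfies (P3). It satisfies (P1) too, as $V_u'$ consists of intervals. We choose $\Phi$ below.

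For an edge $e=uw$, the element $\gamma=s_us_w\in\Delta$ is a translation of $\HH^2$. Up to the identification of cones, it is the same for all $e$. Let $H^+$ be the side of its axis containing the ideal arc of $\bar K_e^-$. Each end of $Y(\Phi)_e$ is the end of a funnel $H^+/\langle\gamma^q\rangle$, where $q$ is the order of $r_ur_w$. Choose $a$ so large that the points of these funnels at distance greater than $a$ from the axis can serve as $D_e$. This is a condition in $\bar K^-$, so $a$ is independent of $\Phi$.

\begin{lemma}\label{lem:surface}
There are an even $q$ with $\gamma^q\in\Gamma$, and a compact connected orientable $(\Delta,\HH^2)$-surface $P$ with a positive even number of boundary geodesics. These have disjoint collars, each isomorphic to the $(a+1)$-neighborhood of the boundary in $H^+/\langle\gamma^q\rangle$.
\end{lemma}
\begin{proof}
The axis of $\gamma$, co-oriented towards $H^+$, projects to a closed geodesic in the closed oriented surface $\HH^2/(\Delta\cap\Gamma)$. The sum of its translates under $\Delta/(\Delta\cap\Gamma)$ defines a $\Delta$-invariant cohomology class. This class is zero, since $\Delta$ is generated by reflections and so $H^1(\Delta;\Q)=0$.

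By Calegari~\cite[Theorem~C]{Ca}, every homologically trivial sum of closed geodesics in a closed oriented hyperbolic surface is positively covered by the boundary of a compact, positively immersed surface. We get a surface $P$ whose boundary covers translates of our geodesic, with $P$ on the prescribed side. (If translates cancel in the sum, then both sides are prescribed. In that case cut open a finite cover along a simple lift~\cite{Sc}.)

By residual finiteness, applied to the double of $P$, we can replace $P$ by a finite cover of positive genus with disjoint collars of width $a+1$. Then a further cover makes all boundary degrees equal to any given common multiple~\cite[proof of Lemma~3.3]{Ca}. A last double cover, trivial over the boundary, makes the number of boundary components even.
\end{proof}

Consider the Coxeter group $\langle r_u\mid r_u^2,\ (r_ur_w)^q\rangle$. For each tetrahedron $\tau$, it maps to $G/\Gamma$ by $r_u\mapsto s_u$ for $u\in\tau$ and $r_u\mapsto1$ otherwise. Let $\Phi$ be a finite quotient in which each $r_ur_w$ with $u\ne w$ has order $q$, and through which these maps and the sign homomorphism factor. Then $Y(\Phi)$ satisfies (P2). It covers the double of $\bar K^-$ along the $3$-balls $\partial D_u\times F_u$. Since $N$ is spin, so is this double away from the cone points, and we pull back its spin structure. Thus $Y(\Phi)$ has level $1$.

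Now take copies of $Y(\Phi)^-$, cut along the sets $\partial D_e\times F_e$. For each $e$, take copies of $P$ with the collars of width $a$ removed. Choose the numbers of copies so that the boundary circles match, and glue as in Step 1. Composing a gluing map with $s_u$ reverses its orientation, so all gluings can be made to respect orientations.

As $q$ is even, the spin structure on each copy of $S^1\times F_e$ is the one given by the product framing. It extends over $P\times F_e$, because $P$ has an even number of boundary components. By Lemma~\ref{lem:level} we obtain an $N$-space of level $2$.

\subsection*{Step 3: Closing the strata of dimension $3$ and $4$}
Let $Y$ have level $k-1$, where $k\in\{3,4\}$, and let $|\sigma|=k$. By (P2), we can give $V_\sigma$ an atlas with transition maps in $\Gamma\cap G_\sigma$, so admissible half-spaces make sense in it. Every ideal point lies in arbitrarily small open admissible half-spaces. Indeed, by cocompactness, a geodesic ray crosses infinitely many of their boundaries at an angle bounded away from zero.

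Let $D_\sigma$ be a finite union of such half-spaces covering $\di Y_\sigma$. Take them so small that each lies in a single chart together with its neighbors, up to three steps away. Then $Y_\sigma^-$ is locally convex and right-angled along $\partial D_\sigma$. The frontier $\partial D_\sigma$ is tiled by compact right-angled polytopes, which we call \emph{panels}. The outward normal rays from $\partial D_\sigma$ foliate $D_\sigma$. So the inclusions of $\partial D_\sigma$ and of $\di Y_\sigma$ in the closure of $D_\sigma$ are homotopy equivalences. With (P3), this shows:
\begin{equation}\label{eq:retract}
Y_\sigma^-\text{ deformation retracts to }\partial D_\sigma .
\end{equation}

Let $W$ be the right-angled Coxeter group with one generator for each panel, in which two generators commute if their panels meet. Let $\widetilde Y$ be the union of copies of $Y^-$ indexed by $W$, glued by reflection in the sets $(\text{panel})\times F_\sigma$. For $H$ of finite index in $[W,W]$, the quotient $\widetilde Y/H$ is a space $Y'$ as in Step 1. It covers $\widetilde Y/[W,W]$, which is an iterated double of $Y^-$. Doubles of spin manifolds are spin, so (P4) holds.

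For $k=3$, take $H=[W,W]$ and apply Lemma~\ref{lem:level} to reach level $3$. The new space $Y$ has the following property:
\begin{equation}\label{eq:class}
\parbox{0.8\textwidth}{for every triangle $\rho$ and every component of $Y_\rho$, some class in $H^1(Y;\Z)$ is non-zero on that component.}
\end{equation}
To see this, note that the panels are small, so each component of $Y_\rho^-$ has two disjoint ones. A function $Y^-\to[0,1]$, equal to $0$ over one and to $1$ over the other, extends by reflection to a circle-valued map that is essential on the required components. Property \eqref{eq:class} survives passing to finite covers. It also survives the operation for $k=4$, since classes pull back under the folding map onto $Y^-$.

For $k=4$ we choose $H$ more carefully. A \emph{wall} is a component of the preimage of a panel. Pairwise intersecting facets of a right-angled polyhedron have a common point. So the neighbors of a panel generate its reflection group in $W$, and each wall of $\widetilde Y$ is a copy of $\HH^3$. The walls of $\widetilde Y/H$ are therefore closed hyperbolic $3$-manifolds whose fundamental groups inject into $H$.

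We use the following theorem of Kielak~\cite[Theorem~5.2]{Ki}. \emph{Let $H_0$ be a finitely generated RFRS group, and take a finite complex of finitely generated free $\Q H_0$-modules with vanishing $L^2$-Betti numbers. Then there are a finite index subgroup $H$ and a non-zero $\phi:H\to\Z$ such that the complex is acyclic over the Novikov rings of both $(H,\phi)$ and $(H,-\phi)$.}

By Agol~\cite{Ag}, $[W,W]$ has a RFRS subgroup $H_0$ of finite index. Closed hyperbolic $3$-manifolds have vanishing $L^2$-Betti numbers~\cite{Do}. So the theorem applies to the chain complex of the disjoint union of the walls of $\widetilde Y$. For $\Lambda\le H$, the Novikov ring of $(\Lambda,\pm\phi)$ is a direct summand of that of $(H,\pm\phi)$ as a $\Lambda$-module. Hence each wall of $\widetilde Y/H$ is acyclic over its own two Novikov rings. By Sikorav's criterion (see~\cite{Ki}), on the fundamental group of every wall $\phi$ is non-zero and has finitely generated kernel. This persists in finite covers, and Lemma~\ref{lem:level} gives level $4$.

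\subsection*{Step 4: The cap and the class $\xi$}
Let $Y$ be a component of the space just constructed. By (P1) and Lemma~\ref{lem:cone}, it is a finite fns complex. The vertices in $Y_\emptyset$ have link $N$ and are far apart. Deleting them gives a compact connected spin fns $4$-manifold $C$ with convex boundary.

A path as in (i) lies in a ball of radius $r$ about a point of $Y_\emptyset$, so we may view it in $K\setminus\{o\}$. Each of its edges lies over two adjacent tetrahedra of $N$. Project the path to $N$, and push each vertex to a vertex of its support. Each edge then becomes a path of at most two edges. This proves (i).

Simplices are contractible, so there is a map $\pi:Y\setminus Y_\emptyset\to N$ that takes $Y_\sigma$ into $\sigma$ and is the identity on each component of $\partial C$. By \eqref{eq:class}, there is $\eta\in H^1(Y;\Z)$ such that $\eta+\pi^*\psi$ is non-zero on every component of $Y_\rho\setminus Y_\emptyset$, for every triangle $\rho$. Put
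$$\xi=j\phi+\eta+\pi^*\psi$$
for a large integer $j$. The classes $\phi$ and $\eta$ are defined on $Y$, so they vanish on $\partial C$. This proves (ii). The class $\phi$ vanishes on each $Y_\rho$, so $\xi$ is non-zero on all components of these strata. Having a finitely generated kernel is an open condition~\cite{BNS}. So for large $j$, the class $\xi$ is non-zero with finitely generated kernel on every wall.

For (iii), pass to the cover defined by $\xi$. The preimage of a wall has finitely many components, each with finitely generated fundamental group. Two walls meet in closed totally geodesic surfaces. The class $\xi$ is non-zero on each of these. Otherwise the group of the surface would have finite index in the fiber group of the fibered wall, whose limit set is the whole $2$-sphere. So the preimages of these surfaces also have finitely many components.

By van Kampen's theorem, the preimage of the union of the walls in $Y_\tau$ has finitely many components, each with finitely generated fundamental group. By \eqref{eq:retract}, so does the preimage of $Y_\tau\setminus Y_\emptyset$. Loops can be pushed off the strata of codimension at least $2$. What remains is glued from these finitely many pieces along the finitely many components lying over the $Y_\rho$. Its fundamental group is thus finitely generated, which proves (iii). \qed

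\section{Proof of Theorem~\ref{thm:sc}: simply connected fns $4$-manifolds}\label{sec:sc}

The order of the choices matters. We fix an absolute constant $\kappa$ first, then finitely many caps, then the region in which we do surgery, and last the length $n$ of the cyclic cover.

\subsection*{Step 1: Tubes}
Let $p_-,p_+$ be antipodal vertices of $X_{600}$. Color their stars black and all other vertices white. A \textbf{bead} is a $4$-ball with this boundary. Its \textbf{sleeve} is the complex, homeomorphic to $S^2\times[0,1]$, obtained by deleting $p_\pm$. A \textbf{tube} is a row of beads, in which the star of $p_+$ in each bead is glued to the star of $p_-$ in the next by the antipodal map.

Consider a compact oriented $4$-manifold with boundary, divided into a two-colored simplicial complex and two \emph{end cells}. An end cell is a $4$-ball bounded by $D_\pm\cup(u_\pm*\partial D_\pm)$. Here $D_\pm$ is a $3$-ball in the boundary of the manifold, $\partial D_\pm$ is an induced black icosahedron, and $u_\pm$ is a white vertex. The \emph{cells} are the end cells and the non-black $4$-simplices. Assume that there are $\nu$ cells and that they are connected through non-black tetrahedra.

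\begin{lemma}\label{lem:tube}
There is an absolute constant $\kappa$ with the following property. For any length between $2\nu$ and $3\nu$, a tube of that length can be embedded from $D_-$ to $D_+$, and the closure of its complement can be given a two-colored triangulation $L$, so that:
\begin{enumerate}[(i)]
\item the sleeves are induced subcomplexes, and the black subcomplex of $L$ is the disjoint union of the old one and the icosahedra between consecutive sleeves;
\item the non-black $4$-simplices of $L$ are partitioned into sets of at most $\kappa$ simplices, each set being connected through non-black tetrahedra and sharing a tetrahedron with a sleeve of its own.
\end{enumerate}
The simplicial identifications of the end icosahedra with $\partial D_\pm$ can be prescribed, provided that they are compatible with an orientation of the tube.
\end{lemma}
\begin{proof}
Walk along a spanning tree of the cells from one end cell to the other, visiting every cell and crossing each tetrahedron at most twice. The walk makes between $\nu$ and $2\nu$ passes through cells. For each crossing, cut a hole with icosahedral boundary in the interior of the tetrahedron crossed. Realize the passes by disjoint tubes of one, two or three beads, so as to get the required length. A twist in the last pass adjusts the final identification.

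Triangulate the tetrahedra with holes, and then the complement of the tubes in each cell. Do this so that boundaries are induced and new interior vertices are white. The complement of the tubes in a cell is connected, and its simplices form one set of the partition. There are only finitely many patterns of holes, passes and identifications in a cell. Using one fixed model for each pattern gives the bound $\kappa$.
\end{proof}

\subsection*{Step 2: A periodic manifold made of caps}
We define a finite rooted tree that contains every possible set of simplices in Lemma~\ref{lem:tube}(ii). The root $0$ carries a bead $\sigma_0$, and each other node $x$ carries a non-black $4$-simplex $\sigma_x$. Let $x$ have depth less than $\kappa$, and let $\tau$ be a non-black tetrahedron of $\partial\sigma_x$, other than the one shared with its parent. Then $x$ has two children at $\tau$. They carry the cone over $\tau$ with a black apex and the cone with a white apex.

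Put $S_x=(\partial\sigma_x)^*$. To the two children $y$ at $\tau$, assign the two vertices $p_y\in\tau^*$ given by Lemma~\ref{lem:subdiv}. The \textbf{ports} of $x$ are the vertices $p_y$ of its children together with $p_x$. For the root, $p_-$ and $p_+$ take the place of $p_x$. The ports have disjoint stars in $S_x$. Let $S_x^-$ be the complex obtained by deleting them.

For each port $p$, choose a fns triangulation $Q_p$ of $S^1\times S^2$ minus a ball, with convex boundary $\lk_p$. We require the boundary spheres of its infinite cyclic cover to be at distance at least $10$ from each other. To get $Q_p$, triangulate $S^1\times S^2$ with the star of $p$ as its black subcomplex, apply Lemma~\ref{lem:subdiv}, pass to a long cyclic cover, and delete one lift of $p$. Use the same complex for $p_+$ and $p_-$, via the antipodal map.

Let $N_x$ be the union of $S_x^-$ with the $Q_p$, over all ports of $x$. It is a fns $3$-manifold by Lemma~\ref{lem:glue}. Orient these manifolds so that $Q_{p_y}$ gets opposite orientations from $y$ and from its parent. Let $\psi_x\in H^1(N_x;\Z)$ take the value $1$ on a fixed generator of each $\pi_1(Q_p)$.

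Apply Theorem~\ref{thm:cap} to $(N_x,\psi_x)$. Let $C_x$ be a disjoint union of copies of the cap, half of them with reversed orientation. We can arrange that every $\partial C_x$ consists of the same even number $m$ of copies of $N_x$, indexed by $j\in\Z/m$, where copy $j$ has orientation $(-1)^j$.

Let $n$ be a multiple of $2m$, or $\infty$. Let $C_{x,n}$ be the cyclic cover of $C_x$ of degree $n/m$ defined by $\xi$. Its boundary contains copies $S^-_{x,\ell}$ of $S_x^-$. We index them by $\ell\in\Z/n$ so that those with $\ell\equiv j\pmod m$ lie over copy $j$, and the deck transformation adds $m$ to $\ell$. The rest of the boundary consists of connected covers $Q_{p,j}$ of the $Q_p$, which we call \textbf{gates}. Glue the $C_{x,n}$ as follows:
\begin{itemize}
\item for a node $y$ with parent $x$, identify the gates $Q_{p_y,j}$ of $C_{x,n}$ and $C_{y,n}$, preserving $\ell$;
\item in $C_{0,n}$, identify $Q_{p_+,j}$ with $Q_{p_-,j+1}$, sending $\ell$ to $\ell+1$.
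\end{itemize}
The result is a connected oriented $4$-manifold $\CC_n$, whose boundary is the union of the $S^-_{x,\ell}$. There are cyclic covers $\CC_\infty\to\CC_n\to\CC_{2m}$. The manifold $\CC_{2m}$ is spin, because the two spin structures of $Q_p$ pull back to the same one on its double cover. The manifold $\CC_\infty$ is glued from finitely many connected pieces along finitely many gates. So Theorem~\ref{thm:cap}(iii) shows that $\pi_1(\CC_\infty)$ is finitely generated.

A \textbf{base} is a fns complex $A$ with a simplicial map $\partial\CC_n\to A$ that takes each $S^-_{x,\ell}$ isomorphically onto an induced subcomplex.

\begin{lemma}\label{lem:base}
For every base $A$, the union $A\cup\CC_n$ is a fns simplicial complex.
\end{lemma}
\begin{proof}
First attach the gates to $A$. Lemma~\ref{lem:glue} applies, because distinct boundary spheres of a gate are at distance at least $10$.

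Then attach each $C_{x,n}$. Let $a,b$ be boundary vertices at distance at most $4$ in it. By Theorem~\ref{thm:cap}(i), they are at distance at most $8$ in a boundary component. The attaching map does not identify distinct vertices at distance at most $9$ in that component. If neither $a$ nor $b$ is interior to a gate, they lie in a single $S^-_{x,\ell}$, whose image is induced. If $a$ is interior to a gate and the images are adjacent, then $a$ has a neighbor in that gate with the same image as $b$, and this neighbor must be $b$. So Lemma~\ref{lem:glue} applies again.
\end{proof}

Suppose that the star of $p_y$ in $S_y$ is an induced subcomplex of a fns complex. To \textbf{plug} $y$ is to attach the $4$-ball $p_y*\Ast_{p_y}(S_y)$ along this star. The star is convex in the ball, so the result is fns. In it $S_y^-$ and the stars of the other ports of $y$ are induced.

Start with the subdivided sleeves of a cyclic tube of $n$ beads. Plug all pairs $(y,\ell)$ with $y\neq0$, parents before children. This gives a base $A_n$, and hence a fns complex
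$$E_n=A_n\cup\CC_n .$$
We can also build $E_n$ from $\CC_n$ by adding the plugs, children before parents. Each plug is then attached along a $3$-ball in the boundary. So $E_n$ is PL homeomorphic to $\CC_n$, and its boundary is the union of the $n$ subdivided sleeves.

Filling in the cyclic tube $S^1\times B^3$ gives a closed manifold $M_n$; define $M_\infty$ likewise. Fix a spin structure on $M_{2m}$ and pull it back to these covers. We have $\pi_1(M_n)=\pi_1(M_\infty)\rtimes\Z$, with $\pi_1(M_\infty)$ finitely generated.

\subsection*{Step 3: Killing the fundamental group}
Choose a finite set $R$ of vertices of $E_\infty$ that meets $\partial E_\infty$ and spans a connected subcomplex carrying $\pi_1(M_\infty)$. Choose a finite interval $I\subset\Z$ such that all sleeves and plugs with $\ell\notin I$ are at distance greater than $5$ from $R$. Let $U\subset M_\infty$ be the union of the open stars in $E_\infty$ of the vertices of $R$ with the interior of the tube over $I$. It is a connected open set. For large $n$, we regard $U$, $I$ and the $5$-neighborhood of $R$ as lying in $M_n$. Put $J=(\Z/n)\setminus I$.

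Remove from $M_n$ the interior of the tube over $J$. Let $D_\pm$ be the two end balls of this tube. Color the vertices of $E_n$ outside $R$ black, and those of $R$ white. Divide the tube over $I$ into two end cells on $D_\pm$ and a triangulated ball with induced boundary, using only white new vertices. Then make three modifications inside $U$:
\begin{itemize}
\item perform spin surgeries on finitely many loops generating $\pi_1(M_\infty)$;
\item form the connected sum with $i$ copies of $S^2\times S^2$, where $i\in\{1,2\}$;
\item triangulate two small disjoint balls as cones over $S$, and color them black.
\end{itemize}
After subdividing non-black simplices outside the end cells, this can be done away from the end cells and the old black subcomplex. Extending triangulations, we may assume that the new black subcomplex is the disjoint union of the old one and the two cones. None of this depends on $n$. Let $M_n'$ be the closed spin manifold obtained from $M_n$ by these modifications. Then $\pi_1(M'_n)=\Z$.

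Since $U$ is connected, Lemma~\ref{lem:tube} applies. Starring a non-black $4$-simplex raises $\nu$ by $4$, so tubes of every large length are available. Fix a large multiple $n$ of $2m$, the same for $i=1$ and $i=2$, and embed a new tube of length $|J|$. Index its beads by $J$. As $M_n'$ is orientable, we can arrange that the resulting identification with the old tube over $J$ is the identity on $\partial D_\pm$. Let $L$ be the triangulation given by the lemma.

Subdivide the non-black $3$-skeleton of $L$ as in $L^*$, keeping the non-black $4$-simplices as cells. Identify each new sleeve with the sleeve of $E_n$ having the same index, and call the result $X'$.

The two tubes together form a copy of $S^1\times B^3$ in $M_n'$. Its core generates $\pi_1(M_n')$, since it differs from the core of the cyclic tube only within the modified set $U$. We have removed the interior of this copy and folded its boundary in half. That is the same as gluing in $B^2\times S^2$, so $X'$ is obtained from $M_n'$ by surgery on a generator. Hence $X'$ is simply connected. It is spin, because the two spin structures of $M_n'$ differ along the core, and so one of them extends over the surgery.

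The core can be isotoped off the added copies of $S^2\times S^2$, so these remain summands. Finally, $\sign X'=\sign M_n$ and $\chi(X')=\chi(M_n')+2$. Thus the manifolds $X'$ for $i=1,2$ have all the topological properties required in Theorem~\ref{thm:sc}.

\subsection*{Step 4: Removing the holes}
It remains to eliminate the non-black $4$-simplices of $L$. In each set of Lemma~\ref{lem:tube}(ii), choose a spanning tree, rooted at a simplex sharing a tetrahedron with the sleeve of that set. Let $\ell\in J$ be the index of this sleeve. Reading off the colors of the successive apexes identifies the simplices of the set with simplices $\sigma_x$ from Step 2. Call the resulting pairs $(x,\ell)$ \textbf{real}. Non-black $4$-simplices correspond bijectively to real pairs, and the parent of a real pair is real or a root.

Treat the real pairs one at a time, parents before children. When $(x,\ell)$ is reached, the cell $\sigma_x$ and the plug of $(x,\ell)$ meet exactly in the star of $p_x$ in $S_x$. Their union is a $4$-ball, bounded by two copies of $\Ast_{p_x}(S_x)$. Delete the interior of this ball and identify the two copies. Flattening a ball in this way does not change the PL type of the manifold.

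The final result $X$ is made of simplices only and is PL homeomorphic to $X'$. The apexes of the two black cones are non-adjacent and still have link $S$. The next lemma therefore completes the proof of Theorem~\ref{thm:sc}.

\begin{lemma}
$X$ is a fns simplicial complex.
\end{lemma}
\begin{proof}
We reduce to Lemma~\ref{lem:base} by temporarily duplicating a neighborhood of $R$. Let $B$ be the subcomplex of $E_n$ induced on the vertices within distance $3$ of $R$ and the vertices of the sleeves and plugs with $\ell\in I$. It contains the frontier of $U$ in $E_n$.

Along this frontier, attach to $B$ the non-black simplices of $L$, with their faces and the two black cones. Color all of $B$ black, and call the result $L_0$. The set $R\subset B$ is kept disjoint from the attached part. The black subcomplex of $L_0$ is fns, so $L_0^*$ is fns by Lemma~\ref{lem:subdiv}.

Delete from $L_0^*$ the vertex $p_x$ of each real pair. Then plug all pairs $(y,\ell)$ with $y\ne0$ and $\ell\in J$ that are not real. Call the result $A$. A deleted vertex is interior to a tetrahedron used only by its real pair and the parent of that pair, and it is a port of both. So the deletions affect no $S^-_{x,\ell}$ and none of the stars that we plug. Hence $A$ is a base, and $A\cup\CC_n$ is fns.

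The interior vertices of $\CC_n$ within distance $3$ of $R$ occur twice in $A\cup\CC_n$, once in $B$ and once in $\CC_n$. Call them \emph{doubled}. Let $X^+$ be obtained by identifying the two copies of each simplex of $B\cap\CC_n$. Then $X$ is obtained from $X^+$ by deleting the vertices of $R$. So it suffices to prove the lemma for $X^+$.

An edge of $X^+$ at a doubled vertex is of one of three kinds:
\begin{itemize}
\item an edge of $B$, which is present at both copies of the vertex;
\item an \emph{outer} edge, which lies in $\CC_n$ and joins interior vertices at distances $3$ and $4$ from $R$;
\item a \emph{new} edge of $L_0^*$, in which case the doubled vertex is adjacent to $R$.
\end{itemize}
Let $\Theta\subset X^+$ be a clique, a $4$-cycle, or a pair of simplices with the same vertices. If $\Theta$ has no outer edge, it lifts to $A\cup\CC_n$ with all its doubled vertices placed in $A$. If $\Theta$ has an outer edge, then each of its other vertices is joined to an endpoint of that edge by an edge of $\CC_n$. Its doubled vertices are then at distance at least $2$ from $R$, and so carry no new edges. In this case $\Theta$ lifts with all its doubled vertices placed in $\CC_n$.

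Since $A\cup\CC_n$ is simplicial and fns, the clique spans a simplex, the cycle has a diagonal, and the two simplices coincide.
\end{proof}

\section{Concluding remarks}\label{sec:open}
Our proof passes to several finite covers of uncontrolled degree, and we have no estimate for the constant in Theorem~\ref{thm:main}.

\begin{prob}
What is the least $k$ for which $k(S^2\times S^2)$ has a fns triangulation?
\end{prob}

Corollary~\ref{cor:geo}(iii) settles the simply connected case up to homeomorphism when the signature is small compared with the Euler characteristic. The opposite extreme is not covered.

\begin{prob}
Does some connected sum of copies of $\mathbb{CP}^2$ have a fns triangulation? What is the supremum of $|\sign|/\chi$ over all fns $4$-manifolds?
\end{prob}

Finally, each homeomorphism type supports only finitely many fns PL structures, and our simply connected examples all split off $S^2\times S^2$.

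\begin{prob}
Is there a simply connected fns $4$-manifold with a non-zero Seiberg--Witten invariant, for instance a surface of large degree in $\mathbb{CP}^3$?
\end{prob}

\end{document}
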